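\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\newparagraph}[1]{\smallskip\noindent{\bf #1}\ }
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\stx}{S_n^2(X)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\field}{\mathbb F}
\newcommand{\reals}{\mathbb R}
\newcommand{\rationals}{\mathbb Q}
\newcommand{\complexes}{\mathbb C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{main}{Main Theorem}

\title{{\bf A Short Proof of the Exact Bounds on Depth-3 Circuits
for $\stx$ and on Modular Covers of $K_n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radhakrishnan, Sen and Vishwanathan proved exact bounds, over several
fields, on the number of multiplication gates in a depth-three circuit
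for $\stx=\sum_{i<j}X_iX_j$. They also showed that, for infinitely many
$n$, the edges of $K_n$ can be covered an odd number of times, or
$1 \bmod p$ times, by $\ceil{n/2}$ complete bipartite graphs. We give a
short proof of all these bounds. A single argument, valid over every
field, replaces their separate lower bounds for $\GF(2)$, for the
complex numbers and for odd characteristic. The upper bounds follow from
one count and a few one-line identities.

The proof gives a little more than the original. In particular, for all
$m,n\ge2$, covering each edge of $K_n$ a number of times congruent to
$1 \bmod m$ takes at least $\ceil{n/2}$ complete bipartite graphs.
\end{abstract}

\section{Introduction}

\subsection{The Graham-Pollak theorem}
\label{subsec:gp}

The edges of the complete graph $K_n$ can be partitioned into $n-1$
stars. Graham and Pollak~\cite{GP} proved that no partition into
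complete bipartite graphs has fewer parts. We begin with Tverberg's
proof~\cite{Tverberg}, since our lower bounds imitate it. Put
\[
\stx=\sum_{1\le j<k\le n}X_jX_k, \qquad \sigma(X)=\sum_{j=1}^n X_j ,
\]
so that
\begin{equation}
-2\stx=\sum_{j=1}^n X_j^2-\sigma(X)^2. \label{eq:squares}
\end{equation}
To a complete bipartite graph with colour classes $A_i$ and $B_i$,
attach the forms $L_i=\sum_{j\in A_i}X_j$ and $R_i=\sum_{j\in B_i}X_j$.
A partition into $r$ such graphs then gives
\begin{equation}
\stx=\sum_{i=1}^r L_i(X)R_i(X). \label{eq:products}
\end{equation}
Suppose that (\ref{eq:products}) holds for some real homogeneous linear
forms, with $r\le n-2$. Then $\sigma,L_1,\ldots,L_r$ have a common zero
$x\ne0$ in $\reals^n$, and (\ref{eq:squares}) yields the contradiction
$\sum_j x_j^2=0$.

\subsection{The odd cover problem}

For $m\ge2$, a {\em $1 \bmod m$ cover} of $K_n$ is a list of complete
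bipartite subgraphs such that the number of them containing any given
edge is $1 \bmod m$. Let $b_m(n)$ be the least length of such a list.
If the characteristic of a field divides $m$, a cover gives an identity
(\ref{eq:products}) over that field.

The case $m=2$ is the {\em odd cover problem} of Babai and
Frankl~\cite{BF}, who noted that $b_2(n)\ge\floor{n/2}$. Radhakrishnan,
Sen and Vishwanathan~\cite{RSV} built covers of size $\ceil{n/2}$ for
infinitely many $n$, both for $m=2$ and for odd $m$. Much more is now
known for $m=2$. Buchanan et al.~\cite{B1} proved
$b_2(n)\ge\ceil{n/2}$. Further optimal covers were found
in~\cite{B1,B2,LT}, and Huang, Yang and Chen~\cite{HYC} have completed
the determination of $b_2(n)$. We neither use nor reprove that
classification.

\subsection{$\Sigma\Pi\Sigma$ arithmetic circuits}

A $\Sigma\Pi\Sigma$ circuit with $r$ multiplication gates is a formula
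$\sum_{i=1}^r\prod_{j=1}^{s_i}L_{ij}(X)$ in which every $L_{ij}$ has
degree at most one. It computes the formal polynomial obtained by
expanding it. It is {\em homogeneous} if no $L_{ij}$ has a constant
term. Nisan and Wigderson~\cite{NW} used partial derivatives to prove
lower bounds for homogeneous circuits computing elementary symmetric
polynomials. Shpilka and Wigderson~\cite{SW} and Shpilka~\cite{Shpilka}
dealt with inhomogeneous circuits by making substitutions that kill
gates.

Building on this work, the authors of~\cite{RSV} found the exact number
of gates needed for $\stx$ in many cases. Their proof treats the fields
separately and rests on several long calculations. We know of no later
proof of their circuit bounds, and our aim is to give a short one.

\subsection*{Organisation of this paper}

Section~\ref{sec:results} states the theorem and compares the proof
with earlier ones. The upper bounds are proved in
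Section~\ref{sec:upper} and the lower bounds in
Section~\ref{sec:lower}. The appendix reads off the consequences for
finite fields of odd characteristic.

\section{Our results}
\label{sec:results}

Throughout, $n\ge2$. Let $c_\field(n)$ be the least number of
multiplication gates in a $\Sigma\Pi\Sigma$ circuit, homogeneous or
not, that computes $\stx$ over the field $\field$. The following
statement contains all the bounds claimed in the theorems
of~\cite{RSV}.

\begin{main}
\mbox{}
\begin{enumerate}
\item[(a)] For every field, $c_\field(n)\ge\ceil{n/2}$, unless $\field$
has characteristic $p>0$ and $n\equiv1 \bmod 2p$. In that case
$c_\field(n)\ge\floor{n/2}$.
\item[(b)] $c_\complexes(n)=\ceil{n/2}$ and
$c_\reals(n)=c_\rationals(n)=n-1$.
\item[(c)] Over $\GF(2)$, the bound in (a) is attained for infinitely
many $n$ in each residue class modulo $4$.
\item[(d)] Let $\field=\GF(p^e)$ with $p$ odd. Then
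$c_\field(n)=\ceil{n/2}$ for infinitely many even and infinitely many
odd $n$. For all $n$, we have $c_\field(n)\le\ceil{n/2}$ if $e$ is
even, and $c_\field(n)\le\ceil{(n+1)/2}$ if $p\equiv1 \bmod 4$.
\item[(e)] For every $m\ge2$, we have $b_m(n)\ge\ceil{n/2}$, with
equality for infinitely many even and infinitely many odd $n$. If
$m=2$, equality holds for infinitely many $n$ in each residue class
modulo $4$.
\end{enumerate}
All the upper bounds on $c_\field(n)$ are achieved by homogeneous
circuits.
\end{main}

The proof needs only linear algebra and basic facts about finite
fields. The one exception is the upper bound in (e) for composite $m$,
where we use Dirichlet's theorem, as does~\cite{RSV}. In particular, we
do not use the classification of quadratic forms.

\subsection{The odd cover and $1 \bmod m$ cover problems}

\newparagraph{Bounds.} For odd $m$ and odd $n$, the lower bound listed
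in~\cite{RSV} is $\floor{n/2}$, one short of the size of their covers.
Part (e) removes this gap and allows any modulus.

\newparagraph{Proof Methods.} The covers in~\cite{RSV} are encoded by
sign matrices. These are obtained from skew Hadamard matrices and from
projective planes, and the latter are checked by a character sum. We
use one family of covers, with parameters $q$ and $d$, and simply count
the graphs through an edge. The family joins two known constructions.
For $d=3$ it is the projective plane cover of~\cite{RSV}. For $q=3$ it
is the odd cover found by Tomon (see~\cite{B2}, which generalises it in
another way) and by Leader and Tan~\cite{LT}. The count is theirs in
that case, and we claim no improvement on it.

The lower bound is Tverberg's argument with a different choice of
equations. It replaces the rank arguments of~\cite{B1,B2} for $m=2$,
and treats all $m$ and $n$ at once.

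\subsection{Computing $\stx$ over a field}

\newparagraph{Bounds.} The table shows the values of $n$ for which the
lower bound $\ceil{n/2}$ is proved for inhomogeneous circuits.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Field & Part (a) & \cite{RSV} \\
\hline
$\complexes$ & all $n$ & all $n$ \\
$\GF(2)$ & $n\not\equiv1 \bmod 4$ & $n\not\equiv1 \bmod 4$ \\
$\GF(p^e)$, $p$ odd & $n$ even or $n\not\equiv1 \bmod p$
 & $n$ even or $n\not\equiv\pm1,3 \bmod p$ \\
\hline
\end{tabular}
\end{center}

\newparagraph{Proof Methods.} In~\cite{RSV}, substitution produces a
large subspace on which $\stx$ vanishes, and this subspace is studied in
coordinates. That takes a calculation modulo $4$ for $\GF(2)$, and
three further arguments for the other fields. We avoid all four. We use
the substitution of~\cite{SW,RSV} only to bring the circuit into the
form (\ref{eq:products}), and then take the gradient at a common zero
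of the factors.

These tools are known. Common zeros of factors are a standard source of
singular points~\cite{Kumar,GGIL}, and the singular points of elementary
symmetric polynomials in positive characteristic have been studied by
Orzel~\cite{Orzel} and Xie~\cite{Xie}. The short calculation for degree
two appears in~\cite{Orzel}. Our observation is that nothing more is
needed for the exact bounds.

For the upper bound over $\complexes$, the geometric construction
of~\cite{RSV} reduces to a single identity, which keeps their idea of
shifting along the all-ones vector.

\section{Upper bounds}
\label{sec:upper}

\subsection{The odd cover and $1 \bmod m$ cover problems}

\begin{lemma}
\label{lem:cover}
Let $q\equiv-1 \bmod 2m$ be a prime power, let $d\ge2$, and put
$N=2(q^d-1)/(q-1)$. If $d$ is odd or $m=2$, then $b_m(n)\le\ceil{n/2}$
for $n=N$ and $n=N+1$.
\end{lemma}

\begin{proof}
As vertices take the non-zero vectors of $\GF(q)^d$, identifying $u$
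with $su$ whenever $s$ is a non-zero square. Since $q$ is odd, there
are $N$ vertices. Each non-zero linear functional $f$ defines a
complete bipartite graph with colour classes
\[
\{u: f(u)\text{ is a non-zero square}\}
\quad\text{and}\quad
\{u: f(u)\text{ is a non-square}\}.
\]
Scaling $f$ preserves or swaps the classes. We take one graph for each
$f$ up to scaling, which makes $N/2$ graphs.

Consider an edge $\{u,v\}$. Scaling so that $f(u)=1$, we see that the
graphs containing this edge correspond to the functionals with $f(u)=1$
and $f(v)$ a non-square. If $u$ and $v$ are linearly independent, there
are $q^{d-2}(q-1)/2$ of these. Otherwise $v$ is a non-square multiple
of $u$, and there are $q^{d-1}$. As $q\equiv(q-1)/2\equiv-1 \bmod m$,
both numbers are congruent to $(-1)^{d-1}\equiv1 \bmod m$.

For $n=N+1$, add a new vertex and the star centred at it.
\end{proof}

\begin{theorem}
\label{thm:coverupper}
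For every $m\ge2$, we have $b_m(n)\le\ceil{n/2}$ for infinitely many
$n$ in each of the classes $2$ and $3$ modulo $2m$. For $m=2$, the same
holds in every class modulo $4$.
\end{theorem}

\begin{proof}
For $m=2$, take $q=3$. Then $N=3^d-1$ is $0 \bmod 4$ for even $d$ and
$2 \bmod 4$ for odd $d$. For general $m$, Dirichlet's theorem on primes
in arithmetic progressions provides a prime $q\equiv-1 \bmod 2m$. For
every odd $d$ we then have $N=2(1+q+\cdots+q^{d-1})\equiv2 \bmod 2m$.
\end{proof}

If $m$ is an odd prime, Dirichlet's theorem can be avoided. The number
$2m-1$ has order two modulo $m$, so one of its prime factors $\ell$ has
even order $2h$, and $q=\ell^h$ will do.

\subsection{Computing $\stx$ over $\GF(2)$}

\begin{theorem}
\label{thm:gf2upper}
Over $\GF(2)$, there are homogeneous circuits for $\stx$ with
$\ceil{n/2}$ gates for infinitely many $n$ in each class modulo $4$,
and with $\floor{n/2}$ gates for infinitely many $n\equiv1 \bmod 4$.
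\end{theorem}

\begin{proof}
The odd covers of Theorem~\ref{thm:coverupper} give the first claim.
If $4$ divides $N$, then over $\GF(2)$
\[
S_N^2(X_1+Y,\ldots,X_N+Y)
=S_N^2(X)+(N-1)\,Y\sigma(X)+\tbinom N2Y^2=S_{N+1}^2(X,Y).
\]
This substitution, which is implicit in~\cite{RSV}, turns a homogeneous
circuit for $S_N^2$ with $N/2$ gates into one for $S_{N+1}^2$ with
$N/2$ gates.
\end{proof}

\subsection{Fields of characteristic different from 2}

The first half of the next lemma is taken from~\cite{Shpilka,RSV}.

\begin{lemma}
\label{lem:squares}
Suppose that $2\ne0$ in $\field$ and that $\field$ contains a square
root $i$ of $-1$. Then $\stx$ has a homogeneous circuit with
$\ceil{(n+1)/2}$ gates. If also $nt^2-2t+1=0$ for some $t\in\field$,
then $\ceil{n/2}$ gates suffice.
\end{lemma}

\begin{proof}
Since $Y^2+Z^2=(Y+iZ)(Y-iZ)$, any scalar multiple of a sum of $s$
squares of homogeneous linear forms can be computed with $\ceil{s/2}$
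gates. By (\ref{eq:squares}), $-2\stx=\sum_jX_j^2+(i\sigma)^2$ is a sum
of $n+1$ squares. Given $t$, it is a sum of $n$ squares:
\[
\sum_{j=1}^n(X_j-t\sigma)^2=\sum_{j=1}^nX_j^2+(nt^2-2t)\,\sigma^2
=-2\stx. \qedhere
\]
\end{proof}

In particular, $\ceil{n/2}$ gates suffice over $\complexes$. The
partition into stars gives $n-1$ gates over $\reals$ and $\rationals$.

\section{Lower bounds}
\label{sec:lower}

\subsection{Preliminaries}

For a quadratic form, neither constant terms nor long products save any
gates.

\begin{lemma}
\label{lem:homogenise}
Let $f$ be a polynomial of degree at most two, computed by a
$\Sigma\Pi\Sigma$ circuit with $r$ gates over any field. Then the
degree two part of $f$ equals $\sum_{i=1}^rL_iR_i$ for some homogeneous
linear forms $L_i,R_i$, possibly zero.
\end{lemma}

\begin{proof}
We use induction on $r$. If no gate has a non-constant factor, as
happens when $r=0$, then $f$ is constant and we are done. Otherwise
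some gate has a factor $a(X_k-U)$, where $a$ is a non-zero scalar and
$U$ has degree at most one and does not involve $X_k$. Substituting $U$
for $X_k$ kills that gate. It turns $f$ into a polynomial $g$ of degree
at most two, computed with $r-1$ gates. By the remainder theorem,
\[
f=g+(X_k-U)\,V
\]
for some polynomial $V$, and $\deg V\le1$ because $\deg(f-g)\le2$. The
degree two part of $(X_k-U)V$ is the product of the degree one parts of
its two factors. Now apply the induction hypothesis to $g$.
\end{proof}

So every circuit for $\stx$ with $r$ gates yields an identity
(\ref{eq:products}) with the same $r$. We have
$\partial S_n^2/\partial X_j=\sigma-X_j$ in every characteristic.
Writing $\one$ for the all-ones vector, and taking the gradient of
(\ref{eq:products}) at a point $x\in\field^n$, we get
\begin{equation}
\sigma(x)\one-x=\sum_{i=1}^r
\bigl(L_i(x)\,\nabla R_i+R_i(x)\,\nabla L_i\bigr).
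\label{eq:gradient}
\end{equation}
Here $\nabla L_i$ and $\nabla R_i$ are just the coefficient vectors of
$L_i$ and $R_i$.

\subsection{Lower bounds for all fields}

\begin{theorem}
\label{thm:lower}
If a $\Sigma\Pi\Sigma$ circuit with $r<n/2$ gates computes $\stx$ over
$\field$, then $n=2r+1$, and $r=0$ in $\field$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:homogenise}, we may assume (\ref{eq:products}). The
common zeros of the $2r$ forms $L_i,R_i$ make up a subspace $W$ of
dimension at least $n-2r\ge1$. By (\ref{eq:gradient}), every $x\in W$
satisfies $x=\sigma(x)\one$. Hence $W$ is the line spanned by $\one$,
and $n=2r+1$. Taking $x=\one$ shows that $n=1$ in $\field$. Finally,
(\ref{eq:products}) gives $0=S_n^2(\one)=\binom n2=nr=r$ in $\field$.
\end{proof}

As $n\ge2$, the conclusion forces $\field$ to have characteristic $p>0$
and $n\equiv1 \bmod 2p$. This proves part (a) of the Main Theorem.
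Together with Theorem~\ref{thm:gf2upper} it gives (c), and together
with Lemma~\ref{lem:squares} it gives (b) for $\complexes$. Over
$\reals$ and $\rationals$, Lemma~\ref{lem:homogenise} and the argument
of Section~\ref{subsec:gp} give $r\ge n-1$, which completes (b).

\subsection{Lower bounds for covers}

For covers there is no exceptional case, because colour classes are
disjoint.

\begin{theorem}
\label{thm:coverlower}
For all $m,n\ge2$, we have $b_m(n)\ge\ceil{n/2}$.
\end{theorem}

\begin{proof}
Take a cover with colour classes $A_i,B_i$ for $1\le i\le r$. Clearly
$r\ge1$. The cover gives (\ref{eq:products}) over $\GF(p)$, where $p$
is a prime dividing $m$. Suppose that $2r<n$, and let $x\ne0$ be a
common zero of the $2r$ forms $\sigma,R_1,L_2,R_2,\ldots,L_r,R_r$. Then
(\ref{eq:gradient}) reads
\[
-x=L_1(x)\,\nabla R_1 .
\]
So $x$ is supported on $B_1$. Since $A_1$ is disjoint from $B_1$, we
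have $L_1(x)=0$. But then $x=0$, a contradiction.
\end{proof}

Theorems~\ref{thm:coverupper} and~\ref{thm:coverlower} prove part (e).

\section{Conclusion and open problems}

Once a circuit is written as a sum of products of two linear forms,
each lower bound of~\cite{RSV} follows by evaluating at one well chosen
point, just as the Graham-Pollak theorem does. The exceptional class
$n\equiv1 \bmod 4$ over $\GF(2)$ also has a simple explanation: it is
where $\stx$ and its gradient both vanish at $\one$.

For $m\ge3$, we do not know exactly which $n$ satisfy
$b_m(n)=\ceil{n/2}$. The values given by Lemma~\ref{lem:cover} are
sparse. Does equality hold on a set of positive density, as it does for
$m=2$?

\begin{thebibliography}{99}

\bibitem{BF} L.~Babai and P.~Frankl.
{\em Linear Algebra Methods in Combinatorics}.
Preliminary version 2, University of Chicago, 1992.

\bibitem{B1} C.~Buchanan, A.~Clifton, E.~Culver, J.~Nie, J.~O'Neill,
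P.~Rombach and M.~Yin. Odd covers of graphs.
{\em Journal of Graph Theory}, 104(2):420--439, 2023.

\bibitem{B2} C.~Buchanan, A.~Clifton, E.~Culver, P.~Frankl, J.~Nie,
K.~Ozeki, P.~Rombach and M.~Yin. On odd covers of cliques and disjoint
unions. {\em Journal of Graph Theory}, 2026. arXiv:2408.08598.

\bibitem{GGIL} F.~Gesmundo, P.~Ghosal, C.~Ikenmeyer and V.~Lysikov.
Degree-restricted strength decompositions and algebraic branching
programs. arXiv:2205.02149, 2022.

\bibitem{GP} R.~L.~Graham and H.~O.~Pollak. On embedding graphs in
squashed cubes. In {\em Graph Theory and Applications}, pages 99--110.
Springer, 1972.

\bibitem{HYC} T.~Huang, J.~Yang and Y.~Chen. Odd covers for complete
graphs and complete 3-graphs. arXiv:2607.07448, 2026.

\bibitem{Kumar} M.~Kumar. A quadratic lower bound for homogeneous
algebraic branching programs. {\em Computational Complexity}, 28, 2019.

\bibitem{LT} I.~Leader and T.~S.~Tan. Odd covers of complete graphs and
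hypergraphs. arXiv:2408.05053, 2024.

\bibitem{NW} N.~Nisan and A.~Wigderson. Lower bounds on arithmetic
circuits via partial derivatives. {\em Computational Complexity}, 6,
1996/97.

\bibitem{Orzel} I.~Orzel. Computing the elementary symmetric
polynomials in positive characteristics. arXiv:2509.05009, 2025.

\bibitem{RSV} J.~Radhakrishnan, P.~Sen and S.~Vishwanathan. Depth-3
arithmetic circuits for $S_n^2(X)$ and extensions of the Graham-Pollack
theorem. arXiv:cs/0110031, 2001.

\bibitem{Shpilka} A.~Shpilka. Affine projections of symmetric
polynomials. {\em Journal of Computer and System Sciences}, 65, 2002.

\bibitem{SW} A.~Shpilka and A.~Wigderson. Depth-3 arithmetic circuits
over fields of characteristic zero. {\em Computational Complexity}, 10,
2001.

\bibitem{Tverberg} H.~Tverberg. On the decomposition of $K_n$ into
complete bipartite graphs. {\em Journal of Graph Theory},
6(4):493--494, 1982.

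\bibitem{Xie} Y.~Xie. Derivative and multiplicity loci of elementary
symmetric polynomials in positive characteristic. arXiv:2610.00259,
2026.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Finite fields of odd characteristic}

We deduce part (d) of the Main Theorem. Let $\field=\GF(p^e)$ with $p$
odd.

\newparagraph{Upper bounds.} If $p\equiv1 \bmod 4$, then $-1$ is a
square in $\GF(p)$, and Lemma~\ref{lem:squares} gives $\ceil{(n+1)/2}$
gates. If $e$ is even, then $\field$ contains $\GF(p^2)$, and so it
contains a root of every polynomial of degree one or two over $\GF(p)$.
This applies to $t^2+1$ and to $nt^2-2t+1$, so the lemma gives
$\ceil{n/2}$ gates. For all $p$ and $e$, Theorem~\ref{thm:coverupper}
with $m=p$ gives homogeneous circuits with $\ceil{n/2}$ gates for
infinitely many $n\equiv2 \bmod 2p$ and infinitely many
$n\equiv3 \bmod 2p$.

\newparagraph{Lower bounds.} Neither of these two classes is
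$1 \bmod 2p$, so part (a) shows that the circuits obtained from
Theorem~\ref{thm:coverupper} are optimal.

\end{document}
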